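\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{When Do Competing Narratives Polarize?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliaz and Spiegler show that competition between hopeful causal narratives polarizes public opinion when narratives are perfect directed acyclic graphs (DAGs). They leave open the case of unrestricted DAGs with many variables. I show that polarization is guaranteed if and only if every feasible DAG is perfect on the consequence and its ancestors. Under this condition and a free choice of variables, equilibrium is unique for narratives of any length. When all DAGs on $n$ binary variables are feasible, competition leads to consensus. Policies approach the public's ideal point exponentially fast, and anticipatory utility falls short of one by an amount of exact order $\kappa^n$, for an explicit $\kappa$. If the good outcome has probability $\mu\geq\mu^*\approx0.768$ and $n$ is large, the unique equilibrium has a single policy and the belief $1-(1-\mu)^{n-2}$. The threshold $\mu^*$ for this formula is sharp.
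\end{abstract}

\section{Introduction}

People who want the same things and see the same data often support opposite policies. Eliaz and Spiegler (2018), henceforth ES, explain this by the stories they use to read the data. A story is a causal model such as
\[
\text{policy}\ \rightarrow\ \text{intermediate variable}\ \rightarrow\ \text{outcome},
\]
fitted to long-run frequencies, and the public adopts the story and policy that promise the most. Their central result is that this competition sustains exactly two policies, one on each side of the public's ideal point.

That result assumes that feasible DAGs are \textit{perfect}: any two direct causes of a variable are themselves linked. Many ordinary stories are imperfect. A story that lists several separate conditions for success is an example:
\[
\text{first condition}\ \rightarrow\ \text{outcome}\ \leftarrow\ \text{second condition}.
\]
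ES study imperfect DAGs with three variables, and name the case of general $n$ and unrestricted DAGs as an open problem. They also ask whether equilibrium favors narratives with many variables. This paper has three results.

First, I find the exact scope of the polarization theorem. A collection of DAGs polarizes opinion for every rich set of variables if and only if each DAG is perfect on the consequence and its ancestors (Proposition \ref{p:iff}). Second, under this condition and a free choice of variables, equilibrium is unique for every $n$, and polarization does not fade as $n$ grows (Proposition \ref{p:unique}). ES obtain uniqueness for $n=3$.

The third and main result concerns unrestricted DAGs (Proposition \ref{p:main}). Prevailing narratives use all but a bounded number of the $n$ variables, and they promise success almost regardless of the action. The public then has almost no reason to leave its ideal policy. I determine its anticipatory utility up to a constant factor in the shortfall from one, for every success probability $\mu$. When $\mu\geq\mu^*$ and $n$ is large, I determine the equilibrium exactly.\medskip

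\noindent\textit{Related literature}

\noindent The model is that of ES, which builds on Spiegler (2016). Result numbers refer to the arXiv version of ES, and my comments on its proofs concern that version only. Spiegler (2020) proves that a DAG preserves the marginals of all distributions if and only if it is perfect. That theorem underlies Proposition \ref{p:iff}, whose sufficiency half is essentially Proposition 3 of ES. The necessity half is new. It requires variables that defeat polarization against all the feasible DAGs at once.

Eliaz, Spiegler and Weiss (2019) bound the false correlation that an $n$-variable recursive model can produce. Their main theorem concerns linear regressions that preserve means and variances. I bound the distortion of the marginal itself, for binary variables and arbitrary DAGs. Eliaz, Galperti and Spiegler (2022) and Eliaz and Spiegler (2026) study narrative competition with heterogeneous audiences. Ambuehl, Bhui and Thysen (2026) survey the field.

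\section{The Model}

There are $n\geq3$ binary variables. The \textit{action} $a=x_1$ and the \textit{consequence} $y=x_n$ are independent, with $p(a=1)=\alpha$ and $p(y=1)=\mu\in(0,1)$. The \textit{auxiliary} variables are indexed by $A=\{2,\dots,n-1\}$. Throughout,
\[
m=n-2,\qquad \beta=1-\mu .
\]
Let $Q$ be a set of full-support conditional distributions $q(x_A\mid a,y)$. Together with $\alpha$, each $q$ determines a joint distribution $p$. The \textit{mirror image} of $q$ is $q(\cdot\mid1-a,y)$.\medskip

\noindent\textit{Narratives and beliefs}

\noindent Let $\mathcal R$ be a collection of DAGs, each on a node set $N$ with $\{1,n\}\subseteq N\subseteq\{1,\dots,n\}$. Write $R(i)$ for the parents of $i$ in $R$. As in Section 5 of ES, node $1$ has no parents. A \textit{narrative} $(q,R)\in Q\times\mathcal R$ induces
\[
p_R(x_N)=\prod_{i\in N}p(x_i\mid x_{R(i)})
\]
and the \textit{belief} $b=(b_0,b_1)$, where $b_a=p_R(y=1\mid a)$. The \textit{lever} DAG is $a\to x_2\to y$, and the \textit{opportunity} DAG is $a\to y\leftarrow x_2$.

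Let $B(\alpha)$ be the closure of the set of beliefs that narratives induce at $\alpha$. For finite $Q$, taking the closure changes nothing. Variables are \textit{unrestricted} if $Q$ contains all full-support conditional distributions.\medskip

\noindent\textit{Policies and equilibrium}

\noindent A \textit{policy} $d\in D=[\varepsilon,1-\varepsilon]$ is a proposed frequency of $a=1$, where $\varepsilon>0$ is small. The public's ideal policy $d^*$ is interior to $D$. Its anticipatory utility is
\[
U(b,d)=db_1+(1-d)b_0-C(d-d^*),
\]
where $C$ is symmetric, strictly convex and continuously differentiable, with $C(0)=C'(0)=0$.

\begin{definition}
An equilibrium is a frequency $\alpha$ and a distribution $\sigma$ over the maximizers of $U$ on $B(\alpha)\times D$, such that the mean policy under $\sigma$ is $\alpha$. It is polarized if $\sigma$ uses exactly two policies $d_l<d^*<d_r$.
\end{definition}

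Pairs in the support of $\sigma$ are called \textit{prevailing}. ES describe a free choice of variables by finite sets $Q_\delta$ that come within $\delta$ of every conditional distribution, and let $\delta\to0$. The following lemma, proved in the Appendix, connects the two formulations.

\begin{lemma}\label{l:exist}
An equilibrium exists. Every limit point, as $\delta\to0$, of equilibria for $Q_\delta$ is an equilibrium for unrestricted variables.
\end{lemma}

\section{An Example: Foreign-Policy Narratives}

Let $n=3$ and $\mu=d^*=\frac12$, and allow all DAGs. As in the example of ES, $a=1$ is a hawkish policy toward a rival and $y=1$ is the fall of its regime. Their auxiliary variable is nationalism, $x_2=a(1-y)$. Give it full support by flipping it with a small probability $\eta$.

Now add a second candidate for $x_2$, the rival's conduct. The rival normally reciprocates, so that $x_2=a$. Exceptions are rare, and they occur mostly when its regime is falling:
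\[
p(x_2\neq a\mid a,y=1)=\eta,\qquad p(x_2\neq a\mid a,y=0)=\eta^2 .
\]
Let $Q$ consist of these two distributions and their mirror images.

\begin{claim}
For small $\eta$ and every cost function, there is an equilibrium whose only policy is $d^*$.
\end{claim}

\begin{proof}
Let $\alpha=\frac12$. As $\eta\to0$, nationalism yields the belief $(\frac23,\frac13)$ under the lever DAG, $(\frac12,\frac34)$ under the opportunity DAG, and $(\frac12,\frac12)$ otherwise. Its mirror image reverses the coordinates. Conduct yields $b_0=b_1$ under every DAG, because flipping both $a$ and $x_2$ preserves $p$. The same holds for its mirror image.

Under the opportunity DAG, conduct is perceived as independent of $a$. The event $x_2\neq a$ therefore receives probability $\frac12$, and it predicts $y=1$ almost surely. Hence $b_a\to\frac12\cdot1+\frac12\cdot\frac12=\frac34$. Since $d\in[\varepsilon,1-\varepsilon]$, this beats every narrative based on nationalism. All optimal beliefs thus have $b_0=b_1$, and the optimal policy is $d^*=\alpha$.
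\end{proof}

The example has two lessons.\medskip

\noindent\textit{Hope without a change of policy}

\noindent The prevailing narrative takes a rare sign of success and treats it as common. It raises the perceived chance of success under both actions, so the public can be hopeful at no cost.\medskip

\noindent\textit{Three variables are enough}

\noindent Proposition 5 of ES asserts that for $n=3$, $d^*=\frac12$ and a rich $Q$, policies on both sides of $d^*$ survive the admission of imperfect DAGs. The claim is a counterexample. The proof in ES infers that a belief which is constant in $a$ must equal $\mu$, and this fails for the opportunity DAG.

\section{Analysis}

\subsection{Polarization}

\begin{definition}
A DAG is outcome-perfect if, whenever $k$ is the node $n$ or one of its ancestors, every two parents of $k$ are linked.
\end{definition}

A perfect DAG satisfies $p_R(x_i)=p(x_i)$ for every node $i$ (Spiegler (2020)). The marginal $p_R(y)$ depends only on the subgraph formed by $n$ and its ancestors. Outcome-perfect DAGs therefore satisfy what ES call \textit{no status-quo distortion}:
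\begin{equation}\label{nsqd}
\alpha b_1+(1-\alpha)b_0=\mu .
\end{equation}

Call $Q$ \textit{rich} if every $B(\alpha)$ contains a belief with $b_1>b_0$ and a belief with $b_0>b_1$.\footnote{This is the property used in the proof of ES. Their formal definition asks for a non-constant belief and for closure under mirror images. The sets $Q$ in my counterexamples satisfy both definitions.}

\begin{proposition}\label{p:iff}
Fix $n,\mu,d^*,C$ and a collection $\mathcal R$ that contains the lever DAG. The following are equivalent.\newline
(i) Every DAG in $\mathcal R$ is outcome-perfect.\newline
(ii) For every finite rich $Q$, every equilibrium is polarized.\newline
If (i) fails, some finite rich $Q$ has an equilibrium whose policies all lie weakly on one side of $d^*$.
\end{proposition}

\begin{proof}
Assume (i), and let $Q$ be rich, finite or not. By (\ref{nsqd}),
\[
U(b,d)=\mu+(b_1-b_0)(d-\alpha)-C(d-d^*).
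\]
Let $s_r>0$ and $-s_l<0$ be the largest and smallest values of $b_1-b_0$ on $B(\alpha)$. Maximal utility exceeds $\mu$: take $d=d^*$ if $\alpha\neq d^*$, and take $d$ slightly above $d^*$ otherwise. Hence $d=\alpha$ is never optimal.

An optimal pair with $d>\alpha$ has $b_1-b_0=s_r$. Its policy is then the unique maximizer $d_r$ of $s_rd-C(d-d^*)$ on $D$, and $d_r>d^*$. Likewise, an optimal policy below $\alpha$ is the unique maximizer $d_l<d^*$ of $-s_ld-C(d-d^*)$. The mean policy is $\alpha$, so both are used. This proves (ii).

The last statement, which gives the converse, is proved in the Appendix.
\end{proof}

The converse extends the example. Two unlinked parents are made to agree almost always, and their rare disagreements signal success. A chain of further variables carries this signal to $y$.

\subsection{Uniqueness}

\begin{proposition}\label{p:unique}
Suppose that variables are unrestricted, and that $\mathcal R$ consists of outcome-perfect DAGs and contains the lever DAG. For every $n$, equilibrium is unique and polarized. Each of its policies is either an endpoint of $D$ or satisfies $|C'(d-d^*)|\geq\mu(1-\mu)$.
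\end{proposition}

\begin{proof}
The lever narrative with $x_2=\max\{a,y\}$ has, in the limit of full-support perturbations, $b_1-b_0=\mu\beta/(\mu+\alpha\beta)\geq\mu\beta$. Its mirror image gives the same bound for $b_0-b_1$. Thus $s_r,s_l\geq\mu\beta$, and the previous proof gives everything except uniqueness.

Let $\bar b_a(\alpha)$ be the largest $b_a$ in $B(\alpha)$. I claim that $\bar b_1$ is non-increasing. Given $p$ and $\alpha'<\alpha$, replace $a$ by $a'=a\xi$, where $\xi$ is an independent Bernoulli variable with mean $\alpha'/\alpha$. The new distribution has full support, $a'$ is independent of $y$, and $a'$ has mean $\alpha'$. The law of the other variables is unchanged. Their law given $a'=1$ is their old law given $a=1$. Hence no factor in the formula for $b_1$ changes, which proves the claim. Symmetrically, $\bar b_0$ is non-decreasing.

Suppose that $\alpha'<\alpha$ are both equilibrium frequencies. By (\ref{nsqd}), maximal utility at $\alpha$ is
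\[
\mu+\frac{d_r-\alpha}{1-\alpha}\,\bigl(\bar b_1(\alpha)-\mu\bigr)-C(d_r-d^*),
\]
where $\alpha<d_r<1$. Replacing $\alpha$ by $\alpha'$ while keeping $d_r$ strictly increases this expression. So maximal utility is strictly higher at $\alpha'$. The same argument, applied to the left policy at $\alpha'$, shows that it is strictly higher at $\alpha$. This is a contradiction. Finally, $\alpha$ determines the two beliefs, the two policies and their weights.
\end{proof}

\section{Unrestricted Narratives}

I now allow all DAGs. Let $\lambda\approx0.23196$ be the root in $(0,1)$ of
\[
\lambda e^{1-\lambda}=\tfrac12 .
\]
Put $\mu^*=1-\lambda$, and define
\[
\kappa=\begin{cases}
1-\mu&\text{if }\mu\geq\mu^*,\\[2pt]
\dfrac12\exp\left(-\dfrac{\lambda\mu}{1-\mu}\right)&\text{if }\mu<\mu^*.
\end{cases}
\]
Equivalently, $\kappa=te^{1-t/\beta}$ with $t=\min\{\beta,\lambda\}$. In particular, $\kappa<\beta$ when $\mu<\mu^*$.

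\begin{proposition}\label{p:main}
Suppose that all DAGs are feasible, variables are unrestricted, and $C(\Delta)\geq c\Delta^2$ for some $c>0$.\newline
(i) For every $\mu$ there is a constant $K$, independent of $n$, such that every prevailing pair in every equilibrium satisfies
\[
K^{-1}\kappa^n\leq1-U(b,d)\leq K\kappa^n,\qquad |d-d^*|\leq K\kappa^n .
\]
(ii) There is an $n_0$, depending only on $c$ and $d^*$, such that for $\mu\geq\mu^*$ and $n\geq n_0$ equilibrium is unique. Its only policy is $d^*$, and its only belief is
\[
b_0=b_1=1-(1-\mu)^{n-2}.
\]
\end{proposition}

By (i), the formula in (ii) fails for all large $n$ whenever $\mu<\mu^*$. The threshold is therefore sharp.

The belief in (ii) comes from a simple story. Take $m$ almost perfect indicators of $y$, present them as unlinked causes of $y$, and give the action no role. Let the rare mixed readings occur mostly when $y=1$. The story then says that failure requires $m$ independent things to go wrong together. Each variable multiplies the perceived probability of failure by $\beta$.

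When failure is common, a narrator can do better. For each variable, he pools all successes with a fraction of the failures, so that failures make up a share $\lambda$ of the pool. Inside the pool, the variable indicates failure and contributes the factor $\lambda$. Outside it, the variable repeats one fair coin, which the story treats as a fresh toss, and contributes $\frac12$. Rotating the failures through the pool yields $\kappa$.

The proof rests on three lemmas. Denote the perceived probability of failure under policy $d$ by
\[
F(d)=d(1-b_1)+(1-d)(1-b_0).
\]

\begin{lemma}\label{l:lower}
Every $b\in B(\alpha)$ satisfies $F(\alpha)\geq\beta\kappa^m$.
\end{lemma}

\begin{proof}
It suffices to consider beliefs induced by narratives. Descendants of $n$ do not affect $b$. Replace them, and any unused variables, by independent fair coins at isolated nodes. We may thus assume that all $n$ nodes are present and that $n$ has no children. For $z=(a,x_A)$, put
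\[
h(z)=p(y=0\mid x_{R(n)}),\qquad \pi_i(z)=p(x_i\mid x_{R(i)}),\qquad \nu(z)=\frac{p(z)h(z)}{\beta}.
\]
Then $\nu$ is a probability distribution. Writing $d(1)=d$ and $d(0)=1-d$,
\[
F(d)=\sum_zd(a)h(z)\prod_{i\in A}\pi_i(z)
=\beta\,E_\nu\left[\frac{d(a)}{p(a)}\cdot\frac{\prod_{i\in A}\pi_i}{p(x_A\mid a)}\right].
\]
Jensen's inequality gives the usual variational bound
\begin{equation}\label{jensen}
\log F(d)\geq E_\nu\log\frac{d(a)}{p(a)}-E_\nu\log\frac{p(x_A\mid a)}{\beta}+\sum_{i\in A}E_\nu\log\pi_i .
\end{equation}
At $d=\alpha$, the first two terms sum to at least $\log\beta$. It remains to show that $E_\nu\log\pi_i\geq\log\kappa$.

For $0<t\leq\lambda$, $s\geq0$ and probabilities $P_0+P_1=1$,
\begin{equation}\label{elem}
s\log\frac s{et}\geq-t,\qquad \sum_{v=0,1}P_v\log\frac{P_v}{et}\geq-\log(2et)\geq-t .
\end{equation}
The last inequality is equivalent to $te^{1-t}\leq\frac12$. Fix $i$ and a value of $x_{R(i)}$, and let
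\begin{equation}\label{cell}
P_v=p(x_i=v\mid x_{R(i)}),\qquad h_v=E_p[h\mid x_{R(i)},x_i=v].
\end{equation}
The sum $\sum_vP_vh_v\log(P_v/(et))$ is linear in $(h_0,h_1)\in[0,1]^2$. By (\ref{elem}), it is at least $-t$ at each corner, and hence everywhere. Averaging over $x_{R(i)}$ gives $\beta E_\nu\log(\pi_i/(et))\geq-t$. With $t=\min\{\beta,\lambda\}$, this is the required bound.
\end{proof}

The next two lemmas are proved in the Appendix. The first shows that Lemma \ref{l:lower} is tight up to a constant. The second removes the constant when $\mu\geq\mu^*$. Let
\[
\mathrm{KL}(\alpha,d)=\alpha\log\frac\alpha d+(1-\alpha)\log\frac{1-\alpha}{1-d}.
\]

\begin{lemma}\label{l:upper}
There is a $K_0$, depending only on $\mu$, such that every $B(\alpha)$ contains a belief with $b_0=b_1\geq1-K_0\kappa^m$. If $\mu\geq\mu^*$, one can take $K_0=1$.
\end{lemma}

\begin{lemma}\label{l:exact}
Let $\mu\geq\mu^*$, $0<\tau<\frac12$, $\alpha,d\in[\tau,1-\tau]$ and $m\geq125/\tau$. Every $b\in B(\alpha)$ satisfies $F(d)\geq\beta^me^{-\mathrm{KL}(\alpha,d)}$.
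\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $(b,d)$ be a prevailing pair. The belief of Lemma \ref{l:upper} can be coupled with $d^*$, so
\begin{equation}\label{opt}
1-U(b,d)=F(d)+C(d-d^*)\leq K_0\kappa^m .
\end{equation}
On the other hand, Lemma \ref{l:lower} gives
\[
F(d)\geq\varepsilon(2-b_0-b_1)\geq\varepsilon F(\alpha)\geq\varepsilon\beta\kappa^m .
\]
These inequalities also show that $|b_1-b_0|\leq K_0\kappa^m/\varepsilon$. Comparing $(b,d)$ with $(b,d^*)$ gives $c(d-d^*)^2\leq(b_1-b_0)(d-d^*)$, so $|d-d^*|\leq K_0\kappa^m/(c\varepsilon)$. This proves (i).

For (ii), the right side of (\ref{opt}) is $\beta^m\leq\lambda^m$. Put $\tau=\frac12\min\{d^*,1-d^*\}$. For large $n$, (\ref{opt}) places all prevailing policies, and hence $\alpha$, in $[\tau,1-\tau]$. Lemma \ref{l:exact} then gives
\[
c(d-d^*)^2\leq\beta^m\,\mathrm{KL}(\alpha,d)\leq\beta^m\frac{(d-\alpha)^2}{d(1-d)}\leq\frac{2\lambda^m}{\tau}(d-\alpha)^2 .
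\]
For large $n$ it follows that $|d-d^*|\leq\frac13|d-\alpha|$, and therefore $|d-d^*|\leq\frac12|\alpha-d^*|$. The mean policy is $\alpha$, so $\alpha=d^*$ and every prevailing policy is $d^*$. Since $d^*$ is interior and $C'(0)=0$, optimality forces $b_0=b_1$. Lemma \ref{l:exact} and (\ref{opt}) now give $1-b_a=\beta^m$. Existence follows from Lemma \ref{l:exist}.
\end{proof}

Two features of the result deserve comment.\medskip

\noindent\textit{Long narratives prevail}

\noindent A narrative with $k$ auxiliary variables has $F(d)\geq\varepsilon\beta\kappa^k$. By (\ref{opt}), prevailing narratives can omit only a bounded number of variables. In case (ii), with $n_0$ enlarged if necessary, Lemma \ref{l:exact} shows that they omit none. For unrestricted DAGs, this answers the question of ES about narrative length.\medskip

\noindent\textit{Consensus survives noise}

\noindent The sharp rate uses nearly deterministic variables, but exponential convergence need not. Let $\mu>\frac12$, and take $m$ conditionally independent indicators, each equal to $y$ with a fixed probability in $(\frac12,1)$. The DAG that makes them unlinked causes of $y$ regards them as independent, each with mean above $\frac12$. The log-odds of $y=1$ increase linearly in the excess of ones over zeros. By Hoeffding's inequality, $b_0=b_1$ tends to one exponentially fast. The proof of (i) then gives exponential convergence of policies to $d^*$, for any $Q$ and $\mathcal R$ that admit this one narrative.

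\section{Conclusion}

Polarization in this model comes from the requirement that narratives describe the status quo correctly. Under that requirement, a narrative can offer hope only by recommending a change. Outcome-perfection is exactly the restriction on DAGs that guarantees polarization. When all DAGs are allowed, long narratives offer hope under every policy, and the public converges on its ideal policy and on a nearly certain belief in success.

Some finer questions remain open. For $\mu<\mu^*$, I have not determined the best constants in Proposition \ref{p:main}, or whether the exponentially small disagreement is ever positive for large $n$. For $\mu\geq\mu^*$, I have not found the least $n_0$. Some lower bound on $n$ is needed: at $n=3$ and $\alpha=\frac12$, the conduct narrative of Section 3 has $1-b_a\to\beta/2<\beta$.

\section*{Appendix: Proofs}

\noindent\textbf{Proof of Lemma \ref{l:exist}}

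\noindent Fix $q$, and change $\alpha$ so that its log-odds move by $t\geq0$ in either direction. Each $p(x)$ is multiplied by one of two numbers whose ratio is $e^t$. Each conditional probability therefore changes by a factor in $[e^{-t},e^t]$, and each $b_a$ by a factor in $[e^{-nt},e^{nt}]$. So beliefs are continuous in $\alpha\in D$, uniformly over narratives, and $B$ is a continuous compact-valued correspondence. By Berge's and Kakutani's theorems, some $\alpha$ lies in the convex hull of the policies that are optimal at $\alpha$. This gives an equilibrium.

Let $B_\delta$ and $B$ correspond to $Q_\delta$ and to unrestricted variables. Then $B_\delta(\alpha)\subseteq B(\alpha)$. Since beliefs are continuous in $q$, each point of $B(\alpha)$ is a limit of points of $B_\delta(\alpha)$. By the uniform continuity above, $B_\delta(\alpha_\delta)\to B(\alpha)$ in Hausdorff distance whenever $\alpha_\delta\to\alpha$. Both equilibrium conditions thus pass to weak limits. $\blacksquare$\bigskip

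\noindent\textbf{Remaining step in the proof of Proposition \ref{p:iff}}

\noindent Suppose that $R\in\mathcal R$ has unlinked nodes $i,j$ with a common child $k_0$, and a directed path $k_0\to\cdots\to k_r=n$, where $r\geq0$. Label them so that $j\neq1$. None of $1,i,j$ lies on the path. Call $k_0,\dots,k_{r-1}$ \textit{alarms}. Below, $o(1)$ refers to $\eta\to0$ and is uniform in $\alpha\in D$.\medskip

\noindent\textit{Step 1: The variables}

\noindent Define $q_\eta$ as follows. Let $\xi\in\{0,1\}$ equal $1$ with probability $\eta y$. Set $x_j=x_i\oplus\xi$, where $\oplus$ is addition modulo $2$, and set every alarm equal to $\xi$. All other auxiliary variables, including $x_i$ if $i\neq1$, are independent fair coins. Finally, with probability $\eta^2$, redraw $x_A$ uniformly. The mirror image of $q_\eta$ differs from it at most by relabeling $x_j$, so it induces the same beliefs.

Define $q'_\eta$ by $p(x_2=1\mid a,y)=\frac12+\eta(a+y-1)$, with the other auxiliary variables independent fair coins. Under the lever DAG it gives $b_1>b_0$ for every $\alpha$, and its mirror image gives $b_0>b_1$. Under every DAG, both give $b_a=\mu+o(1)$.

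Let $Q$ consist of $q_\eta$, $q'_\eta$ and their mirror images. It is finite and rich.\medskip

\noindent\textit{Step 2: The belief induced by $(q_\eta,R)$}

\noindent Each variable other than $x_i,x_j,y$ and the alarms is independent of all the rest, and can be ignored in any DAG. In $R$, the nodes $i$ and $j$ then have no parents. So the perceived probability of $x_i=x_j$ given $a$ is $\omega_a+o(1)$, where $\omega_a=p(a)$ if $i=1$ and $\omega_a=\frac12$ otherwise.

Given $x_i=x_j$, the perceived probability that all alarms are $0$ and $y=0$ is $\beta+o(1)$, and that of any alarm being $1$ is $o(1)$. Given $x_i\neq x_j$, proceed along the path. At each node, the parents' values arise with probability of order $\eta$ through $\xi=1$, and with probability $O(\eta^2)$ otherwise. So each alarm, and finally $y$, equals $1$ with perceived probability $1-o(1)$. Hence
\[
1-b_a=\beta\omega_a+o(1).
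\]
Since $\omega_a\leq1-\varepsilon$, narratives based on $q'_\eta$ or its mirror image are never optimal for small $\eta$.\medskip

\noindent\textit{Step 3: Equilibrium}

\noindent If $i\neq1$, then under $q_\eta$ the action is independent of all other variables. Every DAG gives $b_0=b_1$, and $d^*$ is the only optimal policy.

If $i=1$ and $d^*=\frac12$, take $\alpha=\frac12$. Flipping both $a$ and $x_j$ preserves $p$, so again every DAG gives $b_0=b_1$. Thus there is an equilibrium whose only policy is $d^*$.

Finally, let $i=1$ and, without loss of generality, $d^*>\frac12$. Under any DAG, consider the configuration with $x_j=a$, all alarms $0$ and $y=0$. The factor of each alarm tends to $1$, that of $y$ to $\beta$, and that of $x_j$ to $p(a)$ or $1$. Hence $1-b_a\geq\beta p(a)-o(1)$. By Step 2, $R$ attains both bounds. Both actions have weight at least $\varepsilon$, so every optimal belief attains them up to $o(1)$. It therefore satisfies
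\[
b_1-b_0=\beta(1-2\alpha)+o(1).
\]
Suppose that some prevailing policy is at least $d^*$. Its belief has $b_1\geq b_0$, so $\alpha\leq\frac12+o(1)$. Then every optimal belief has $b_1-b_0\geq-o(1)$, and every optimal policy is at least $d^*-o(1)$. This gives $\alpha\geq d^*-o(1)$, a contradiction. So for small $\eta$, all prevailing policies lie below $d^*$. $\blacksquare$\bigskip

\noindent\textbf{Proof of Lemma \ref{l:upper}}\medskip

\noindent\textit{Step 1: Dispensing with full support}

\noindent Let $p^0$ be any law of $(x_A,y)$ with $p^0(y=1)=\mu$, and let $a$ be independent of these variables. Let $R$ have node $1$ isolated and $R(n)=A$. Denote the support of $p^0(x_A\mid y=0)$ by $X^0$. Redraw $x_A$ uniformly with probability $\eta$ when $y=1$, and with probability $\eta^2$ when $y=0$. As $\eta\to0$, we have $p(y=0\mid x_A)\to0$ outside $X^0$, while on $X^0$ all factors converge to those of $p^0$. So $B(\alpha)$ contains a belief with $b_0=b_1$ and
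\begin{equation}\label{support}
1-b_a\leq\sum_{x_A\in X^0}\ \prod_{i\in A}p^0(x_i\mid x_{R(i)}).
\end{equation}
If all auxiliary variables equal $y$ and have no parents, the right side is $\beta^m$. This settles the case $\mu\geq\mu^*$.

From now on $\beta>\lambda$. We may assume that $m$ is large, by increasing $K_0$. Implied constants depend only on $\mu$. Put $\theta=\lambda\mu/((1-\lambda)\beta)\in(0,1)$. Using $2\lambda=e^{\lambda-1}$,
\begin{equation}\label{theta}
\frac{\beta\theta}{\mu+\beta\theta}=\lambda,\qquad \tfrac12(2\lambda)^\theta=\kappa .
\end{equation}

\noindent\textit{Step 2: The pools}

\noindent Write $\theta=\sum_{l\geq1}\theta_l2^{-l}$ in binary. Fix an integer $I\geq4/\min\{\theta,1-\theta\}$, and put
\[
L=\lceil\log_2m\rceil,\quad r=IL+1,\quad M=m-2-r,\quad N_l=\lceil\theta m\rceil+l-r\theta_l .
\]
Let $S$ be a set of \textit{scenarios}, with $I$ of them at each level $l=1,\dots,L$. Define a probability $w$ on $S$ by giving a level-$l$ scenario the weight $2^{-l}/(I(1-2^{-L}))$. Let $T_0$ consist of the levels with $\theta_l=1$, so that $w(T_0)\leq\theta+O(1/m)$.

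I construct $T_1,\dots,T_M\subseteq S$ such that $w(T_i)\leq\theta+O(1/m)$ and each level-$l$ scenario lies in exactly $N_l$ of them. Define $g_0=0$ and
\[
g_l=2g_{l-1}+\frac{IN_l}M,\qquad f_{il}=\left\lfloor g_l+\frac{i-1}M\right\rfloor,\qquad k_{il}=f_{il}-2f_{i,l-1}.
\]
Then $|k_{il}-IN_l/M|<3$. Since $N_l/M\to\theta$ uniformly in $l\leq L$, we have $0\leq k_{il}\leq I$ for large $m$. Since $Mg_l$ is an integer, Hermite's identity gives $\sum_if_{il}=Mg_l$, and so $\sum_ik_{il}=IN_l$.

Deal out the level-$l$ scenarios in cyclic order, giving the first $k_{1l}$ to $T_1$, the next $k_{2l}$ to $T_2$, and so on. No set receives a scenario twice, and each scenario is dealt $N_l$ times. The sum $\sum_l2^{-l}k_{il}$ telescopes to $2^{-L}f_{iL}$, so
\[
w(T_i)\leq\frac{M^{-1}\sum_l2^{-l}N_l+2^{-L}}{1-2^{-L}} .
\]
Moreover, $\sum_l2^{-l}N_l\leq\theta m+3-r(\theta-2^{-L})\leq\theta M+6$. This gives the bound on $w(T_i)$. By (\ref{theta}), there is a $\rho$ with $\lambda\leq\rho\leq\lambda(1+O(1/m))$ such that
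\[
\frac{\beta w(T_i)}{\mu+\beta w(T_i)}\leq\rho\qquad(i=0,\dots,M).
\]

\noindent\textit{Step 3: The narrative}

\noindent When $y=0$, draw a scenario $s$ from $w$. Let $\xi,\zeta$ be independent fair coins. For $T\subseteq S$, define
\[
e_T=\begin{cases}0&\text{if }y=1,\\ 1&\text{if }y=0,\ s\in T,\\ \xi&\text{if }y=0,\ s\notin T.\end{cases}
\]
The $m$ auxiliary variables are as follows.
\begin{itemize}
\item Two variables without parents: $\zeta$ and $u=\mathbf 1\{y=0,\ s\notin T_0\}$.
\item $r$ \textit{tags}, each with parents $\zeta$ and $u$. They are $v_0=\zeta\oplus e_{T_0}$ and, for each $s'\in S$, $v_{s'}=v_0\oplus\mathbf 1\{y=0,\ s=s'\}$.
\item The variables $e_{T_i}$ for $i=1,\dots,M$. The parents of $e_{T_i}$ are $v_0$ and the $v_{s'}$ with $s'\notin T_i$.
\end{itemize}
Every point of $X^0$ arises from a triple $(s,\xi,\zeta)$. Fix one, with $s$ at level $l$, and consider its factors in (\ref{support}).

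If $s\notin T_0$, then $u=1$. Given $u=1$ and $\zeta$, each tag is a fair coin, so it contributes $\frac12$. If $s\in T_0$, then $u=0$. Given $u=0$, a tag differs from $\zeta$ only when $y=0$. Every tag except $v_s$ does differ from $\zeta$ at our point, and so contributes at most $\rho$. The tag $v_s$ contributes at most $1$.

The tag $v_0$ is a fair coin independent of $(y,s,\xi)$. Thus the parents of $e_{T_i}$ reveal only whether a scenario outside $T_i$ occurred, and if so which one. Its factor is $\frac12$ if $s\notin T_i$, and at most $\rho$ if $s\in T_i$.

Counting $T_0$ once for each tag, $s$ lies in $n_l=\lceil\theta m\rceil+l$ of the $m-2$ sets. Since $(\rho/\lambda)^m=O(1)$, (\ref{theta}) shows that the product of the factors is at most
\[
\rho^{\,n_l-1}\,2^{-(m-2-n_l)}=O\bigl(2^{-m}(2\lambda)^{\theta m+l}\bigr)=O\bigl(\kappa^m(2\lambda)^l\bigr).
\]
There are $4I$ triples at each level, and $2\lambda<1$. The sum in (\ref{support}) is therefore $O(\kappa^m)$. $\blacksquare$\bigskip

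\noindent\textbf{Proof of Lemma \ref{l:exact}}

\noindent Use the notation of the proof of Lemma \ref{l:lower}. Here $\beta\leq\lambda<0.232$. Put
\[
\gamma=\tfrac1{50},\qquad \phi(s)=\log\min\{1/s,1/\beta\},\qquad G=E_\nu\phi(h)\geq0 .
\]
The quantity $G$ measures how far the parents of $y$ are from identifying failure. I show that each auxiliary variable adds at least $\gamma G$ to the right side of (\ref{jensen}), while the other two terms subtract only a bounded multiple of $G$.\medskip

\noindent\textit{Step 1: $E_\nu\log\pi_i\geq\log\beta+\gamma G$}

\noindent With $P_v,h_v$ as in (\ref{cell}), let
\[
J_v=\log\frac{P_v}{e\beta},\qquad Z_v=P_vh_v\bigl(J_v-\gamma\phi(h_v)\bigr).
\]
I claim that $Z_0+Z_1\geq-\beta$. We have three bounds.
\begin{itemize}
\item[(a)] $Z_v\geq P_vh_v\log(P_vh_v/(e\beta))\geq-\beta$, by $\gamma\phi(s)\leq-\log s$ and (\ref{elem}).
\item[(b)] $Z_v\geq0$ if $P_v\geq e\beta^{1-\gamma}$, because $\phi\leq\log(1/\beta)$.
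\item[(c)] $Z_v\geq P_v\min\{J_v,-\gamma\}$, because $s\phi(s)\leq1-s$.
\end{itemize}
By (a) and (b), we may assume that both $P_v$ are below $e\beta^{1-\gamma}\leq e(0.232)^{0.98}<0.65$. Then both exceed $0.35$. Also $e\beta^{1-\gamma}>\frac12$, which implies $\beta>\gamma$.

If both $J_v\leq-\gamma$, the claim follows from (c) and (\ref{elem}). If both $J_v>-\gamma$, then (c) gives $Z_0+Z_1\geq-\gamma>-\beta$. In the remaining case, say $J_0\leq-\gamma<J_1$, (c) gives
\[
Z_0+Z_1+\beta\geq P_0\log\frac{P_0}\beta-P_0+\beta-\gamma .
\]
For $P>\beta$, the function $P\log(P/\beta)-P+\beta$ increases in $P$ and decreases in $\beta$. Its value at $P=0.35$, $\beta=0.232$ exceeds $0.025>\gamma$. This proves the claim.

The function $s\phi(s)=\min\{-s\log s,\ s\log(1/\beta)\}$ is concave, so
\[
E_p[h\phi(h)\mid x_{R(i)},x_i=v]\leq h_v\phi(h_v).
\]
Averaging the claim over $x_{R(i)}$ therefore yields
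\[
E_p\Bigl[h\Bigl(\log\frac{\pi_i}{e\beta}-\gamma\phi(h)\Bigr)\Bigr]\geq-\beta .
\]
Dividing by $\beta$ completes the step.\medskip

\noindent\textit{Step 2: The other terms of (\ref{jensen})}

\noindent Let $\Delta=\nu(a=1)-\alpha$. Since $a$ and $y$ are independent, $\beta\Delta=E_p[a(h-\mathbf 1\{y=0\})]$. The variable $h-\mathbf 1\{y=0\}$ has mean zero, and its positive part is $h\mathbf 1\{y=1\}$. Hence
\[
\beta|\Delta|\leq E_p[h\mathbf 1\{y=1\}]=E_p[h(1-h)]=\beta E_\nu(1-h).
\]
Since $\log(1/\beta)>1$, we have $\phi(s)\geq1-s$, and so $|\Delta|\leq G$.

The ratio $p(x_A\mid a)/\beta$ is at most $1/\beta$. It also equals $\nu(z)/(h\,p(a))$, which is at most $\nu(a)/(h\,p(a))\leq(1+|\Delta|/\tau)/h$. Therefore
\[
E_\nu\log\frac{p(x_A\mid a)}\beta\leq G+\frac{|\Delta|}\tau\leq\Bigl(1+\frac1\tau\Bigr)G .
\]
Finally,
\[
E_\nu\log\frac{d(a)}{p(a)}=-\mathrm{KL}(\alpha,d)+\Delta\log\frac{d(1-\alpha)}{\alpha(1-d)}\geq-\mathrm{KL}(\alpha,d)-\frac G\tau ,
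\]
because the last logarithm has absolute value at most $2\log(1/\tau)\leq1/\tau$.

Substituting both steps into (\ref{jensen}) gives
\[
\log F(d)\geq m\log\beta-\mathrm{KL}(\alpha,d)+\Bigl(\frac m{50}-1-\frac2\tau\Bigr)G .
\]
The last term is non-negative when $m\geq125/\tau$. The bound extends to all of $B(\alpha)$ by continuity. $\blacksquare$

\end{document}
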